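\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[A short proof of joint normality on words]{A short proof that the inversion number\\ and the major index are asymptotically\\ jointly normal on words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\begin{abstract}
Thiel \cite{thiel} proved, by an induction on mixed moments, that the inversion number and the major index of a random word with prescribed letter frequencies have a bivariate normal limit, and he found its correlation coefficient. We give a short direct proof. Once centred, both statistics are sums of terms that change sign when two letters are exchanged, and this is enough to compute the limit of their joint characteristic function. The only limit theorem we quote is L\'evy's continuity theorem. The same argument gives the theorem of Baxter and Zeilberger on permutations.
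\end{abstract}
\maketitle

\section{Introduction}
Let $A=\{1^{a_1},\dots,d^{a_d}\}$ be a multiset of size $n$, and let $S_A$ be the set of words $w=w_1\cdots w_n$ in which each letter $i$ appears $a_i$ times. Write $[P]$ for $1$ or $0$ according as the statement $P$ holds or fails. The inversion number and the major index of $w$ are
\[
\inv=\sum_{1\le l<k\le n}[w_l>w_k]\qquad\text{and}\qquad\maj=\sum_{k=1}^{n-1}k\,[w_k>w_{k+1}].
\]
MacMahon \cite{macmahon} showed that they have the same distribution when $w$ is uniform on $S_A$. We denote its mean by $\mu$ and its variance by $\sigma^2$.

For permutations, where every $a_i$ is $1$, Baxter and Zeilberger \cite{baxter} proved that the two statistics are asymptotically normal and independent. Swanson \cite{swanson} gave a second proof, based on a generating function of Roselle for permutations.

For words, the asymptotic normality of each statistic alone is classical; see Canfield, Janson and Zeilberger \cite{canfield}, and also \cite{conger} for a proof by Stein's method and \cite{feray} for an extension to pattern counts. The joint limit was found by Thiel \cite{thiel}. He derives a recurrence for the mixed factorial moments, shows that these are rational functions of $a_1,\dots,a_d$, bounds their degrees using \cite{canfield}, and matches their leading terms with Gaussian moments by induction. We know of no other published proof for words.

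The proof below replaces these steps by an exchange of two letters and a second moment estimate. It draws on two earlier ideas. The formula for $\maj$ in Lemma~\ref{lem:sums} is a form of Han's description of the major index by cyclic intervals \cite{han} (see also \cite{chen}). The product $\prod(1+\ii D_k)$ in Lemma~\ref{lem:clt} comes from McLeish's proof of the martingale central limit theorem \cite{mcleish}. We prove what we need of both. Up to scaling, our martingale increments already appear as the exponents in the recurrence \cite[(2)]{thiel}. Martingales are applied to descent statistics of permutations in \cite{ozdemir}, and sums like \eqref{eq:T} below are treated in \cite{janson} for independent or $m$-dependent letters, which does not include words of prescribed content.

\section{The Main Result}
\begin{theorem}[Thiel]\label{thm:main}
Fix nonnegative integers $m_1,\dots,m_d$, at least two of them positive, and let $w$ be uniform on $S_A$ for $A=\{1^{m_1a},\dots,d^{m_da}\}$. As $a\to\infty$, the pair $\big(\frac{\inv-\mu}{\sigma},\frac{\maj-\mu}{\sigma}\big)$ converges in distribution to the bivariate normal distribution with means $0$, variances $1$ and correlation coefficient
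\[
\rho=\frac{\sum_{i<j}m_im_j^2-\sum_{i<j}m_i^2m_j}{\sum_{i<j}(m_im_j^2+m_i^2m_j)+2\sum_{i<j<k}m_im_jm_k}.
\]
\end{theorem}
Two of the $m_i$ must be positive for the statement to make sense, since otherwise $\sigma=0$.

\section{Proof}
For now let $A$ be any multiset of size $n$. Let $w$ be uniform on $S_A$, and set $w_{n+1}=d$. Call a real function $h$ of three letters \emph{antisymmetric} if $h(y,x,z)=-h(x,y,z)$, and put
\begin{equation}\label{eq:T}
T(h)=\sum_{1\le l<k\le n}h(w_l,w_k,w_{k+1}).
\end{equation}
We write both statistics in this form, prove that every such sum is asymptotically normal, and compute the variance. The two antisymmetric functions we need are
\[
f(x,y,z)=\tfrac12\sgn(x-y)\qquad\text{and}\qquad g(x,y,z)=[y>z]-[x>z].
\]

\begin{lemma}\label{lem:sums}
We have $\inv-\mu=T(f)$ and $\maj-\inv=T(g)$.
\end{lemma}
\begin{proof}
The difference $\inv-T(f)$ is half the number of pairs $l<k$ with $w_l\ne w_k$, which is constant on $S_A$. Each term of $T(f)$ has mean zero by symmetry, so this constant is $\mu$. In $T(g)$ we may include the terms with $l=k$, since they vanish. As no letter exceeds $w_{n+1}$, this gives
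\[
T(g)=\sum_{k=1}^nk\,[w_k>w_{k+1}]-\sum_{1\le l\le k\le n}[w_l>w_{k+1}]=\maj-\inv.\qedhere
\]
\end{proof}

Let $X,X',Y,Z$ be independent random letters, each equal to $i$ with probability $p_i=a_i/n$, and define the symmetric bilinear form
\[
\langle h_1,h_2\rangle=\E\big(h_1(X,Y,Z)\,h_2(X',Y,Z)\big).
\]

\begin{lemma}\label{lem:clt}
Let $h$ be antisymmetric with $|h|\le C$, and put $S=n^{-3/2}T(h)$ and $v=\frac13\langle h,h\rangle$. Then, as $n\to\infty$,
\[
\E(S^2)=v+O(n^{-1})\qquad\text{and}\qquad\E(e^{\ii S})=e^{-v/2}+O(n^{-1/2}),
\]
where the implied constants depend only on $C$.
\end{lemma}
\begin{proof}
Write $S=D_1+\dots+D_n$, where
\[
D_k=n^{-3/2}\sum_{l<k}h(w_l,w_k,w_{k+1}),\qquad\text{so that}\qquad|D_k|\le Cn^{-1/2}.
\]
For $l<k$, exchanging $w_l$ and $w_k$ is a bijection of $S_A$ that changes the sign of $h(w_l,w_k,w_{k+1})$. It leaves $D_j$ unchanged for every $j>k$, because it only permutes the terms of that sum. Hence
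\begin{equation}\label{eq:swap}
\E(D_k\Phi)=0\qquad\text{for every function $\Phi$ of }D_{k+1},\dots,D_n.
\end{equation}
Put $Q=\sum_kD_k^2$ and $\Pi=\prod_k(1+\ii D_k)$. By \eqref{eq:swap}, the cross terms of $S^2$ have mean zero, and the factors of $\Pi$ can be removed in the order $k=1,\dots,n$ without changing its mean. Thus $\E(S^2)=\E(Q)$ and $\E(\Pi)=1$.

Next we show that $Q$ is close to $v$. We have
\[
Q=n^{-3}\sum_{k=1}^n\sum_{l,m<k}h(w_l,w_k,w_{k+1})\,h(w_m,w_k,w_{k+1}),
\]
a sum of $n^3/3+O(n^2)$ bounded terms. All but $O(n^2)$ of the terms involve four distinct positions of $w$, and all but $O(n^5)$ of the pairs of terms involve eight. The letters at distinct positions are a sample from $A$ without replacement. Up to eight draws with replacement repeat one of the $n$ elements with probability $O(n^{-1})$, so we may treat these letters as independent copies of $X$ at the cost of an error $O(n^{-1})$ in each expectation. Therefore
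\[
\E(Q)=v+O(n^{-1})\qquad\text{and}\qquad\E(Q^2)=v^2+O(n^{-1}).
\]
This proves the first assertion. It also gives $\E\big((Q-v)^2\big)=O(n^{-1})$, and so $\E|Q-v|=O(n^{-1/2})$.

Finally, the Taylor series of $\log(1+\ii x)$ gives $e^{\ii x}=(1+\ii x)e^{-x^2/2+O(|x|^3)}$ for $|x|\le\frac12$. Take the product over $x=D_1,\dots,D_n$. Since $\sum_k|D_k|^3\le C^3n^{-1/2}$, and since $Q\le C^2$ and $|\Pi|\le e^{Q/2}$ are bounded, we obtain
\[
e^{\ii S}=\Pi\,e^{-Q/2+O(n^{-1/2})}=\Pi\,e^{-v/2}+O\big(|Q-v|+n^{-1/2}\big).
\]
Taking expectations proves the second assertion.
\end{proof}

It remains to evaluate the bilinear form on $f$ and $g$.

\begin{lemma}\label{lem:form}
Let $\kappa=\Pr(X,Y,Z\text{ are not all equal})$ and $\tau=\Pr(X\le Z<Y)$. Then
\[
\langle f,f\rangle=\kappa/12,\qquad\langle f,g\rangle=-\tau/2,\qquad\langle g,g\rangle=\tau.
\]
\end{lemma}
\begin{proof}
The sum
\[
\sgn(Y-X)\sgn(Z-X)+\sgn(X-Y)\sgn(Z-Y)+\sgn(X-Z)\sgn(Y-Z)
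\]
is $0$ if the three letters are equal and $1$ otherwise. Each of its three terms has mean $4\langle f,f\rangle$, which gives the first formula.

For the second, write
\[
g(X',Y,Z)=[X\le Z<Y]+[X>Z][Y>Z]-[X'>Z]
\]
and multiply by $\frac12\sgn(X-Y)$. The first term contributes $-\tau/2$ to the mean. The other two are symmetric in $X$ and $Y$, so they contribute $0$.

For the third, condition on $Z$. The indicators $[X>Z]$, $[X'>Z]$ and $[Y>Z]$ are then independent with a common mean $q$, so $g(X,Y,Z)g(X',Y,Z)$ has conditional mean $q(1-q)=\Pr(X\le Z<Y\mid Z)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. In terms of the $p_i$,
\[
\kappa=3\sum_{i<j}(p_ip_j^2+p_i^2p_j)+6\sum_{i<j<k}p_ip_jp_k,\qquad
\tau=\sum_{i<j}p_i^2p_j+\sum_{i<j<k}p_ip_jp_k.
\]
The $p_i$ are proportional to the $m_i$, so $\kappa$ is a positive constant and $1-6\tau/\kappa$ is the number $\rho$ of the theorem. Fix real numbers $s,t$ and let $h=(s+t)f+tg$. By Lemmas~\ref{lem:sums} and~\ref{lem:form},
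\begin{gather*}
T(h)=s(\inv-\mu)+t(\maj-\mu),\\
\langle h,h\rangle=\frac{\kappa}{12}(s+t)^2-\tau st=\frac{\kappa}{12}(s^2+2\rho st+t^2).
\end{gather*}
The first part of Lemma~\ref{lem:clt}, applied to $f$, gives $\sigma^2/n^3=\kappa/36+O(n^{-1})$. The second part, applied to the bounded function $n^{3/2}h/\sigma$, then gives
\begin{equation}\label{eq:final}
\E\exp\Big(\ii s\,\frac{\inv-\mu}{\sigma}+\ii t\,\frac{\maj-\mu}{\sigma}\Big)=\exp\Big(-\frac{s^2+2\rho st+t^2}{2}\Big)+O(n^{-1/2}).
\end{equation}
The main term is the characteristic function of the normal distribution in the theorem. By L\'evy's continuity theorem \cite[Section 29]{billingsley}, random vectors converge in distribution to a given law when their characteristic functions converge pointwise to that of the law. The theorem follows.\qed

\section{Discussion}
The constants in Lemma~\ref{lem:clt} do not depend on the alphabet or on the multiplicities, so the proof applies to more general multisets.

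\begin{corollary}\label{cor:general}
Let $A$ run through a sequence of multisets, with $d$ allowed to vary, such that $n\to\infty$, $\max_ip_i\le1-\varepsilon$ for a fixed $\varepsilon>0$, and $1-6\tau/\kappa\to\rho_0$. Then the conclusion of Theorem~\ref{thm:main} holds with correlation coefficient $\rho_0$.
\end{corollary}
\begin{proof}
The derivation of \eqref{eq:final}, with $\rho=1-6\tau/\kappa$, needs only that $\kappa$ is bounded away from $0$. Here $\kappa=1-\sum_ip_i^3\ge1-\max_ip_i\ge\varepsilon$.
\end{proof}

If all the multiplicities are equal, then $\kappa=6\tau$ and the two statistics are asymptotically independent. Taking $a_1=\dots=a_n=1$ gives the theorem of Baxter and Zeilberger.

The argument in \cite{thiel} also yields two refinements that are not part of its stated theorem. Both follow quickly from the above.

\begin{corollary}
In Theorem~\ref{thm:main}, all mixed moments converge to those of the limit. The convergence in distribution and the convergence of moments both persist when $w$ is conditioned to end in a given letter $i$ with $m_i>0$.
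\end{corollary}
\begin{proof}
We use Azuma's argument \cite{azuma}. In the setting of Lemma~\ref{lem:clt}, let $c=Cn^{-1/2}$. By convexity, $e^{\pm D_k}\le\cosh c\pm D_k\sinh(c)/c$. Applying \eqref{eq:swap} for $k=1,\dots,n$ in turn gives $\E(e^{\pm S})\le(\cosh c)^n\le e^{C^2/2}$. So each absolute moment of the two standardized statistics is bounded in $a$, and convergence in distribution implies convergence of all mixed moments.

The event $w_n=i$ has the fixed probability $p_i>0$, so the moments stay bounded after conditioning on it. Deleting the last letter then leaves a uniform word on $A$ with one copy of $i$ removed, and Corollary~\ref{cor:general} applies to this word with $\rho_0=\rho$. The deletion changes $\inv$, $\maj$ and $\mu$ by at most $n=o(\sigma)$, and it changes $\sigma$ by a factor $1+o(1)$. Hence the limit is the same.
\end{proof}

\end{document}
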